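\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VC}{\mbox{\rm VC-dim}}
\newcommand{\coVC}{\mbox{\rm coVC-dim}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Live}{\mathrm{Live}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theo]{Problem}
\newtheorem{rem}{Remark}

\title{Two-Party Learning with Unit-Cost Examples:\\ Boosting Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

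\begin{document}

\maketitle

\begin{abstract}
Alice and Bob each hold a labelled sample and want to classify the union of their samples. In the model of Kane, Livni, Moran and Yehudayoff, sending one example costs one unit, as does sending one bit. Distributed boosting learns any class of Vapnik--Chervonenkis (VC) dimension $d$ to error $\eps$ at cost $O(d\log(1/\eps))$ in the realizable case. The best known lower bound was $\widetilde\Omega(d+\log(1/\eps))$. A similar gap, between $\widetilde\Omega(d+k+\log n)$ and $\widetilde O(dk^2\log n)$, remained for deciding whether $n$ examples are consistent with a class of VC dimension $d$ and coVC dimension $k$.

We close the first gap: for every $d\ge3$, learning halfspaces in $\R^d$ costs $\Theta(d\log(1/\eps))$, even for randomized and improper protocols. We close the second gap up to a factor of $\log^3k$: when $n\ge(dk)^2$, the worst-case cost lies between $\Omega(dk\log n)$ and $O(dk\log^3k\cdot\log n)$. In particular, $O(d^2\log^3d\cdot\log n)$ points suffice to decide whether two convex hulls in $\R^d$ meet, improving the earlier bound that was cubic in $d$. The lower bounds rest on a theorem that simulates protocols by algorithms making only rank queries.
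\end{abstract}

\section{Introduction}

Communication complexity, founded by Yao~\cite{Yao79}, measures how much two players must tell each other in order to solve a problem together. When their inputs are data sets, the natural message is a data point, and such a point need not have a short description. Kane, Livni, Moran and Yehudayoff~\cite{KLMY19} studied protocols that pay one unit for each example they send. They showed that the VC dimension and a Helly-type parameter determine which learning tasks have cheap protocols. This paper determines how the cost depends on these parameters.

We first recall the notions from learning theory. A \emph{hypothesis class} on a domain $\cX$ is a set $\cH\subseteq\{\pm1\}^{\cX}$. An \emph{example} is a pair $(x,y)\in\cX\times\{\pm1\}$, and a \emph{sample} is a finite list of examples. A function $h$ \emph{errs} on $(x,y)$ if $h(x)\ne y$. A sample is \emph{realizable} if some $h\in\cH$ errs on none of its examples. The \emph{VC dimension} $\VC(\cH)$ is the largest size of a set of points on which $\cH$ takes all sign patterns~\cite{VC71}. The \emph{coVC dimension} $\coVC(\cH)$ is the least $k$ such that every non-realizable sample has a non-realizable subsample of size at most $k$. A \emph{halfspace} in $\R^d$ takes the value $+1$ exactly where a given affine function is positive. Halfspaces have VC dimension $d+1$, and their coVC dimension is at most $d+2$ by Kirchberger's theorem~\cite{Kir03}.

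Next we describe the communication model. Alice holds a sample $S_a$ and Bob holds a sample $S_b$. We write $S$ for their concatenation. In each step of a protocol, one player sends either a bit or an example from that player's own sample. In a \emph{randomized} protocol the players share random coins and must succeed with probability at least $2/3$ on every input. The identity of the next speaker and the final output are functions of the transcript and the coins. The \emph{cost} is the worst-case number of steps over inputs of the size under consideration. We assume that it is finite. The two basic tasks are as follows.

\begin{problem}[Learning]\label{prob:learn}
Given $\eps>0$ and the promise that $S$ is realizable, output a function $h:\cX\to\{\pm1\}$ that errs on at most $\eps|S|$ examples of $S$. A protocol is \emph{proper} if its output always belongs to $\cH$.
\end{problem}

\begin{problem}[Realizability]\label{prob:real}
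Given that $|S|\le n$, decide whether $S$ is realizable. For halfspaces, with Alice's examples positive and Bob's negative, this is \emph{convex set disjointness}: decide whether the convex hulls of the players' points are disjoint.
\end{problem}

Balcan, Blum, Fine and Mansour~\cite{BBFM12} and Daum\'e, Phillips, Saha and Venkatasubramanian~\cite{DPSV12} used boosting to solve Problem~\ref{prob:learn} at cost $O(d\log(1/\eps))$ for every class of VC dimension $d$. A deterministic version in the present model appears in~\cite{KLMY19}. Kane et al.\ proved a lower bound of $\widetilde\Omega(d+\log(1/\eps))$ for halfspaces. Thus boosting was known to be nearly optimal in each parameter separately, but the true cost could have been anywhere between the sum and the product. For Problem~\ref{prob:real} they proved an upper bound of $\widetilde O(dk^2\log n)$, where $k$ is the coVC dimension, and again their lower bounds treat one parameter at a time.

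Braverman, Kol, Moran and Saxena~\cite{BKMS21} considered halfspaces on a domain of $n$ points known to both players, with only bits being sent. There, learning costs $\widetilde\Theta(d\log n)$ bits and convex set disjointness costs $\widetilde O(d^2\log n)$ bits. Neither result transfers to our model. Their protocols use the known domain. Their lower bounds lose the factor $\log n$, because one example from that domain is worth $\log n$ bits.

This loss points to the main difficulty. An example reveals its own coordinates, and the sender's \emph{choice} of example can encode about $\log n$ further bits. Nevertheless, the product is the right answer.

\begin{theo}\label{thm:learn}
Let $d\ge3$ and $0<\eps\le2^{-8}$. Every randomized protocol that learns halfspaces in $\R^d$ to error $\eps$ has cost $\Omega(d\log(1/\eps))$, already on samples of size $\mathrm{poly}(d/\eps)$. Hence the deterministic and the randomized cost of this problem are both $\Theta(d\log(1/\eps))$.
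\end{theo}

For realizability we improve both the upper and the lower bound.

\begin{theo}\label{thm:real}
Let $d\ge4$, $k\ge6$ and $n\ge dk$.
\begin{enumerate}
\item For every class with $\VC\le d$ and $\coVC\le k$, realizability has a deterministic protocol of cost $O(dk\log^3k\cdot\log n)$.
\item There is a class with $\VC\le d$ and $\coVC\le k$ for which every randomized protocol for realizability sends $\Omega\left(dk\log\frac{2n}{dk}\right)$ examples in the worst case, however many bits it sends.
\end{enumerate}
\end{theo}

Following~\cite{KLMY19}, call a class \emph{closed} if it is closed in the product topology of $\{\pm1\}^{\cX}$. Passing to the closure changes neither of the two dimensions, nor which samples are realizable. Kane et al.\ learn closed classes properly at cost $\widetilde O(dk^2\log(1/\eps))$.

\begin{coro}\label{cor:proper}
Let $d\ge4$, $k\ge6$ and $0<\eps\le1/2$. Every closed class with $\VC\le d$ and $\coVC\le k$ can be learned properly at deterministic cost $O(dk\log^3k\cdot\log(1/\eps))$. If $\eps\le1/(2dk)$, some such class requires randomized cost $\Omega\left(dk\log\frac1{\eps dk}\right)$.
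\end{coro}

\begin{theo}\label{thm:csd}
Let $d\ge3$ and $n\ge2d$. Convex set disjointness in $\R^d$ has a deterministic protocol of cost $O(d^2\log^3d\cdot\log n)$. Every randomized protocol for it sends $\Omega(d\log(n/d))$ points in the worst case, however many bits it sends.
\end{theo}

Table~\ref{tab} sets these results beside the earlier ones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
 & Learning halfspaces & Realizability & Convex set disjointness\\
\hline\hline
Earlier lower bound & $\widetilde\Omega(d+\log\frac1\eps)$ & $\widetilde\Omega(d+k+\log n)$ & $\widetilde\Omega(d+\log n)$\\
Earlier upper bound & $O(d\log\frac1\eps)$ & $\widetilde O(dk^2\log n)$ & $\widetilde O(d^3\log n)$\\
\hline
New lower bound & $\Omega(d\log\frac1\eps)$ & $\Omega(dk\log\frac{2n}{dk})$ & $\Omega(d\log\frac nd)$\\
New upper bound & --- & $O(dk\log^3k\log n)$ & $O(d^2\log^3d\log n)$\\
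\hline
\end{tabular}
\caption{Cost with unit-cost examples. The middle column is the worst case over classes of VC dimension at most $d$ and coVC dimension at most $k$. The earlier bounds are from~\cite{BBFM12,DPSV12,KLMY19}.}
\label{tab}
\end{table}

For the lower bounds we encode each example by one integer. We show that, on a suitable infinite set of integers, a protocol learns nothing about their order except the ranks of the examples it sends. Using Ramsey's theorem to make algorithms comparison-based goes back to Yao~\cite{Yao81} and Moran, Snir and Manber~\cite{MSM85}. The closest uses known to us are by Alon, Livni, Malliaris and Moran~\cite{ALMM19} for learners, and by Fang, Hambardzumyan, Harms and Hatami~\cite{FHHH24} for constant-cost protocols. Our proof also uses the Hilbert matrix, which is a standard tool for the greater-than problem~\cite{SY23}. The hard instance asks where two monotone sequences cross, as do earlier hard instances for planar problems~\cite{CC07,AKZ19,KLMY19}.

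Our upper bound follows the reweighting method of Clarkson~\cite{Cla95} and of~\cite{KLMY19}. We save a factor of nearly $k$ by sending nets for the \emph{changes} in the weights, grouped as in the logarithmic method of Bentley and Saxe~\cite{BS80}.

\subsection*{Notations}

We write $[n]=\{1,\dots,n\}$ and $\N=\{1,2,\dots\}$. The base of $\log$ is two, and $\widetilde O,\widetilde\Omega,\widetilde\Theta$ hide logarithmic factors. An integer in $\{0,\dots,2^m-1\}$ is identified with its $m$-bit expansion, most significant bit first. The length of the longest common prefix of two such integers is $\lcp(i,\ell)$. For a nonnegative weight function $w$, its total weight is $|w|$.

\section{Simulating protocols by rank queries}\label{sec:sim}

This section proves the simulation theorem behind all our lower bounds. We allow any fixed number of players, since Section~\ref{sec:learn} needs three.

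Let $E$ be a finite set of \emph{items}, partitioned among the players. Fix a linear order on the items of each player. A \emph{pattern} is a linear order $\pi$ on $E$ that extends these orders. An \emph{assignment} is an injective map $x:E\to\N$ such that ordering the items by their values gives a pattern, denoted by $\pi(x)$. Each player sees the values of that player's own items.

In an \emph{item protocol} the players share random coins. In each step the current speaker either sends a bit or \emph{opens} one of the speaker's own items $e$, by announcing $e$ and $x(e)$. The speaker is determined by the transcript and the coins. The number of steps is bounded, and by padding with bits we take it to be a fixed number $L$. The \emph{trace} of a run is its sequence of bits and opened items, with the values omitted. There are finitely many possible traces.

A \emph{rank algorithm} is a randomized algorithm that writes a trace one symbol at a time. Its input is a pattern $\pi$, to which it has only the following access: after writing an item $e$, it receives the \emph{answer} $\{f\in E:f<_\pi e\}$. In particular, the probability of a given trace depends on $\pi$ only through the answers for the items in that trace.

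\begin{theo}\label{thm:sim}
For every item protocol $\cP$ there is a rank algorithm $\cA$ with the following property. For every $\delta>0$ there is an infinite set $W\subseteq\N$ such that, for every assignment $x$ with values in $W$, the trace of $\cP$ on $x$ and the trace of $\cA$ on $\pi(x)$ have total variation distance at most $\delta$.
\end{theo}

\begin{rem}\label{rem:limit}
The algorithm $\cA$ does not depend on $\delta$. So if an event about the trace has probability at least $c$ on all assignments with pattern $\pi$, then it has probability at least $c$ for $\cA$ on $\pi$. For instance, if $\cP$ never opens more than $T$ items, then neither does $\cA$.
\end{rem}

For a sequence $\tau$ of at most $L$ symbols, let $P(x,\tau)$ be the probability that the trace of $\cP$ on $x$ begins with $\tau$. Let $O(\tau)$ be the set of items that occur in $\tau$ \emph{before its last position}.

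\begin{cl}\label{cl:ramsey}
There are numbers $p(\pi,\tau)$ such that for every $\delta>0$ some infinite $W\subseteq\N$ satisfies
$$|P(x,\tau)-p(\pi(x),\tau)|\le\delta$$
for all $\tau$ and all assignments $x$ with values in $W$.
\end{cl}

\begin{proof}
For a set $Z\subseteq\N$ of size $|E|$ and a pattern $\pi$, let $x_{Z,\pi}$ be the assignment with image $Z$ and pattern $\pi$. Given $\nu\in\N$, colour $Z$ by the table $(\lfloor\nu P(x_{Z,\pi},\tau)\rfloor)_{\pi,\tau}$. There are finitely many colours, so Ramsey's theorem gives an infinite set $W_\nu$ whose $|E|$-subsets all have the same colour. Let $p_\nu$ be this colour divided by $\nu$. Then $|P(x,\tau)-p_\nu(\pi(x),\tau)|\le1/\nu$ for assignments with values in $W_\nu$. The tables $p_\nu$ lie in a finite-dimensional cube, and we take $p$ to be the limit of a convergent subsequence.
\end{proof}

\begin{cl}\label{cl:swap}
Let $e<_\pi f$ be adjacent in $\pi$, belong to different players, and lie outside $O(\tau)$. Let $\pi'$ be obtained by exchanging them. Then $p(\pi,\tau)=p(\pi',\tau)$.
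\end{cl}

\begin{proof}
Fix $\delta>0$, the corresponding set $W$, and an integer $s\ge3$. Choose values in $W$ for the items other than $e$ and $f$, in the order $\pi$. Leave room for elements $u_1<\dots<u_s$ of $W$ at the position of $e$ and $f$. For $i\ne j$, let $x_{ij}$ give $e$ the value $u_i$ and $f$ the value $u_j$. Its pattern is $\pi$ if $i<j$ and $\pi'$ if $i>j$.

Fix the coins. The trace begins with $\tau$ exactly when the following holds at each position of $\tau$: the speaker, on seeing the earlier symbols of $\tau$ and the values of the items among them, produces the symbol at that position. These items belong to $O(\tau)$, so their values do not depend on $i$ or $j$. Each condition therefore involves the private values of one player only. Hence the indicator of the event has the form $F(i)G(j)$, where $F$ and $G$ take values in $\{0,1\}$.

Hilbert's inequality~\cite{MV74} states that $|\sum_{i\ne j}F(i)G(j)/(j-i)|\le c\,\|F\|_2\|G\|_2$ for real vectors $F,G$, with $c=3.14\ldots$\,. Averaging over the coins gives
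$$\Bigl|\sum_{i\ne j}\frac{P(x_{ij},\tau)}{j-i}\Bigr|\le4s.$$
Put $Z=\sum_{i<j}1/(j-i)=\sum_{g=1}^{s-1}(s-g)/g\ge s(\ln s-1)$. By Claim~\ref{cl:ramsey}, the sum in the display is within $2\delta Z$ of $(p(\pi,\tau)-p(\pi',\tau))Z$. Consequently
$$|p(\pi,\tau)-p(\pi',\tau)|\le2\delta+\frac4{\ln s-1}.$$
Now let $s\to\infty$ and $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Suppose that two patterns $\pi\ne\pi'$ give the same answer for every item of $O(\tau)$. Some pair that is adjacent in $\pi$ is ordered the other way in $\pi'$. The two items belong to different players, and neither lies in $O(\tau)$. Exchanging them gives a pattern with the same answers on $O(\tau)$ and fewer inversions relative to $\pi'$. Repeated use of Claim~\ref{cl:swap} shows that $p(\pi,\tau)=p(\pi',\tau)$.

By Claim~\ref{cl:ramsey}, $p$ inherits from $P$ the identities $p(\pi,\emptyset)=1$ and $p(\pi,\tau)=\sum_zp(\pi,\tau z)$ for $|\tau|<L$. Define $\cA$ as follows: having written $\tau$, it writes the symbol $z$ with probability $p(\pi,\tau z)/p(\pi,\tau)$. All items of $O(\tau)$ and $O(\tau z)$ occur in $\tau$. By the first paragraph, the ratio is determined by the answers already received, so $\cA$ is a rank algorithm. Its trace begins with $\tau$ with probability $p(\pi,\tau)$. Since there are finitely many traces, Claim~\ref{cl:ramsey} gives the bound on the total variation distance.
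\end{proof}

\section{Lower bounds (Theorems~\ref{thm:learn}, \ref{thm:real}(2) and \ref{thm:csd})}

We establish the following two explicit bounds.

\begin{theo}\label{thm:real-lb}
For all $D,K\in\N$ there is a class $\cH_{D,K}$ with $\VC(\cH_{D,K})\le4D$ and $\coVC(\cH_{D,K})\le\max\{5K,6\}$ that has the following property. For every $m\in\N$, every randomized protocol for its realizability problem on samples of size $3DK2^m$ sends at least $DKm/72$ examples in the worst case. With $K=1$, the same bound holds for convex set disjointness in $\R^{4D-1}$.
\end{theo}

\begin{theo}\label{thm:learn-lb}
Let $D\in\N$ and $0<\eps\le2^{-8}$. There is a sample size $N=O(D^2/\eps^6)$ at which every randomized protocol that learns halfspaces in $\R^{4D-1}$ to error $\eps$ has cost at least $\frac D{12}\log\frac1{72\eps}$.
\end{theo}

\begin{rem}
Theorem~\ref{thm:learn} follows from Theorem~\ref{thm:learn-lb} with $D=\lfloor(d+1)/4\rfloor$, since $\log\frac1{72\eps}\ge\frac15\log\frac1\eps$. The lower bound in Theorem~\ref{thm:csd} follows from Theorem~\ref{thm:real-lb} with the same $D$ and $m=\lfloor\log(n/3D)\rfloor$. For Theorem~\ref{thm:real}(2), take $D=\lfloor d/4\rfloor$, $K=\lfloor k/5\rfloor$ and $m=\lfloor\log(n/3DK)\rfloor$.

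For the lower bound in Corollary~\ref{cor:proper}, take the closure of this class and $n=\lfloor1/(2\eps)\rfloor$. On a realizable sample of size at most $n$, a successful learner makes no error. So a proper learner, cut off at its cost and followed by one check bit from each player, decides realizability.
\end{rem}

Both proofs use the instance constructed in Section~\ref{sec:hard}.

\subsection{Construction of a hard instance}\label{sec:hard}

Informally, Alice holds a decreasing sequence and Bob holds an increasing one. The sequences cross at a hidden position $\ell$. They are interleaved so that opening an item reveals, on average, only two new bits of $\ell$.

\paragraph*{The items of one block:}
Let $M=2^m$. A block has \emph{columns} $i\in\{0,\dots,M-1\}$. In column $i$, Alice has two items $a_i,a_i'$ and Bob has one item $b_i$. The players' orders are
$$a_{M-1}<a'_{M-1}<\dots<a_0<a_0'\qquad\text{and}\qquad b_0<\dots<b_{M-1}.$$
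An item in column $i$ with value $u$ stands for the point $\psi(i,u)=(i,u,iu)\in\R^3$.

\paragraph*{The patterns of one block:}
Let $\ell$ be a column and let $\sigma\in\{0,1\}$. For $i\ne\ell$, put $\eta_i=m-\lcp(i,\ell)$. Give $a_i$ and $a_i'$ the \emph{height} $\eta_i$ if $i<\ell$, and the height $-\eta_i$ if $i>\ell$. Give $b_i$ the opposite height. The items of column $\ell$ have height $0$.

The pattern $\pi(\ell,\sigma)$ sorts the items by height. Columns with the same value of $\eta_i$ lie on the same side of $\ell$. Hence the items of any one nonzero height belong to a single player, and we put them in that player's order. At height $0$ we set
$$b_\ell<a_\ell<a_\ell'\ \text{ if }\sigma=1,\qquad a_\ell<b_\ell<a_\ell'\ \text{ if }\sigma=0.$$
Alice's heights are non-increasing in $i$ and Bob's are non-decreasing, so this is indeed a pattern.

\begin{cl}\label{cl:geom}
Let $x$ be an assignment with pattern $\pi(\ell,\sigma)$. If $\sigma=1$, some affine function on $\R^3$ is positive on all of Alice's points and negative on all of Bob's. If $\sigma=0$, one of Bob's points lies on a segment between two of Alice's points.
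\end{cl}

\begin{proof}
For $\sigma=1$, choose $c$ with $x(b_\ell)<c<x(a_\ell)$. In columns $i\le\ell$, Alice's values are above $c$ and Bob's value is below $c$. In columns $i>\ell$ the reverse holds. So $(\ell+\frac12-i)(u-c)$ has the required signs, and it is an affine function of $\psi(i,u)$. For $\sigma=0$, use $x(a_\ell)<x(b_\ell)<x(a_\ell')$ and the fact that $\psi(\ell,u)$ is affine in $u$.
\end{proof}

\paragraph*{Several blocks:}
We take disjoint blocks, indexed by $r$, with parameters $\ell_r$ and $\sigma_r$. Both the players' orders and the pattern list the blocks one after another, in a fixed order. We again denote the pattern by $\pi(\ell,\sigma)$.

To place $D$ blocks in a single space, let $\Psi(r,i,u)\in\R^{4D}$ have the entries
$$\frac{(1,\,i,\,u,\,iu)}{1+i+u+iu}$$
in coordinates $4r-3,\dots,4r$, and zeros elsewhere. These points lie in the hyperplane where the coordinates sum to $1$, which we identify with $\R^{4D-1}$.

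\begin{cl}\label{cl:sum}
Under the map $\Psi$, Alice's points and Bob's points are strictly separated by a hyperplane if all $\sigma_r=1$. Otherwise their convex hulls meet.
\end{cl}

\begin{proof}
If all $\sigma_r=1$, concatenate the coefficient vectors of the affine functions from Claim~\ref{cl:geom}. If some $\sigma_r=0$, one of Bob's points is a positive combination of two of Alice's points. The combination is convex because all three points have coordinate sum $1$.
\end{proof}

Consider a run of a rank algorithm on $\pi(\ell,\sigma)$. The \emph{depth} $t_r$ of block $r$ starts at $0$. When an item in column $i$ of that block is opened, $t_r$ becomes $\max\{t_r,\min\{m,\lcp(i,\ell_r)+1\}\}$. If $t_r<m$, the $2^{m-t_r}$ columns of block $r$ that share the first $t_r$ bits of $\ell_r$ are called \emph{live}. A block with $t_r=m$ has no live columns.

\begin{cl}\label{cl:depth}
The following hold for every rank algorithm that opens at most $T$ items.
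\begin{itemize}
\item[(i)] The answers received so far are determined by the first $t_r$ bits of each $\ell_r$, together with the bits $\sigma_r$ of the blocks with $t_r=m$.
\item[(ii)] The items in the live columns of a block form an interval of the pattern, and none of them has been opened.
\item[(iii)] If $\sigma$ is fixed and the $\ell_r$ are independent and uniform, then the final depths satisfy $\E\sum_rt_r\le2T$.
\end{itemize}
\end{cl}

\begin{proof}
(i) Suppose that an item in column $i$ of block $r$ is opened, and let $j=\lcp(i,\ell_r)$. If $j=m$, then $t_r=m$ and the whole pattern of the block is determined. If $j<m$, then $t_r\ge j+1$. The first $j+1$ bits of $\ell_r$ determine all heights of absolute value at least $m-j$ in the block, including that of the opened item. Every other item of the block has height strictly between $-(m-j)$ and $m-j$. This determines the answer.

(ii) If $t_r<m$, the items in question are those of block $r$ whose height has absolute value at most $m-t_r$. Every opened item of the block lies in a column with $\lcp(i,\ell_r)<t_r$.

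(iii) We expose the bits of $\ell_r$ only as they are needed. When column $i$ of block $r$ is opened, we expose nothing if $i$ disagrees with the known prefix. Otherwise we expose further bits until one differs from the corresponding bit of $i$, or until none are left. The number of exposed bits is then $t_r$. By (i), the unexposed bits remain independent and uniform given the past. Hence each opening exposes at most $\sum_{g\ge0}2^{-g}=2$ bits in expectation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:real-lb}}

The domain of $\cH_{D,K}$ is $[D]\times[K]\times\R^3\times\{\pm1\}$. A hypothesis chooses, for each $r\in[D]$, an index $j_r\in[K]$ and a halfspace $g_r$ in $\R^3$. It is defined by
$$h(r,j,v,y)=+1\quad\Longleftrightarrow\quad j=j_r\ \text{ and }\ g_r(v)\ne y.$$
The bounds on the two dimensions are checked in Appendix~\ref{app}.

Take $DK$ blocks, indexed by $(r,j)\in[D]\times[K]$. An item with value $u$ in column $i$ of block $(r,j)$ gives the example $((r,j,\psi(i,u),y),-1)$, where $y=+1$ for Alice's items and $y=-1$ for Bob's. A hypothesis makes no error on these examples exactly when, for every $r$, the halfspace $g_r$ contains Alice's points and avoids Bob's points in block $(r,j_r)$. By Claim~\ref{cl:geom}, the sample is therefore realizable exactly when
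$$f(\sigma)=\bigwedge_{r\in[D]}\ \bigvee_{j\in[K]}\sigma_{rj}$$
equals $1$. For $K=1$, Claim~\ref{cl:sum} shows that the same function describes an instance of convex set disjointness in $\R^{4D-1}$. The rest of the proof applies to both problems.

We need the standard lower bound for this AND--OR formula (compare~\cite{SW86}), and include its short proof.

\begin{pro}\label{pro:andor}
A randomized algorithm that computes $f$ with error at most $1/3$ reads, on some input, at least $DK/36$ bits in expectation.
\end{pro}

\begin{proof}
In each row $r$, set one uniformly random bit to $1$ and the others to $0$, independently for different rows. Changing the $1$ in row $r$ changes $f$. So the algorithm reads this $1$ with probability at least $1/3$.

Fix the coins and the other rows. Until the algorithm finds the $1$ in row $r$, it reads that row in a fixed order. It therefore finds the $1$ within its first $K/6$ reads of the row with probability at most $1/6$. Thus, with probability at least $1/6$, it reads more than $K/6$ bits of row $r$. Now sum over the rows.
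\end{proof}

Let $\cP$ be a protocol that sends at most $T$ examples. We turn it into an item protocol: a player opens an item instead of sending its example, and Alice sends the output as a last bit. Let $\cA$ be the rank algorithm from Theorem~\ref{thm:sim}. By Remark~\ref{rem:limit}, $\cA$ opens at most $T$ items, and on every pattern $\pi(\ell,\sigma)$ it outputs $f(\sigma)$ with probability at least $2/3$.

\paragraph*{An algorithm for $f$}
\begin{description}
\item[Step-1] Choose the columns $\ell_{rj}$ independently and uniformly.
\item[Step-2] Run $\cA$ on $\pi(\ell,\sigma)$. Read $\sigma_{rj}$ only when the depth of block $(r,j)$ reaches $m$.
\item[Step-3] Return the output of $\cA$.
\end{description}
By Claim~\ref{cl:depth}(i), Step-2 can supply all answers. By Claim~\ref{cl:depth}(iii), on every $\sigma$ it reads at most $2T/m$ bits in expectation. Proposition~\ref{pro:andor} gives $2T/m\ge DK/36$, which proves Theorem~\ref{thm:real-lb}. The number of bits sent by $\cP$ played no role.

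\subsection{Proof of Theorem~\ref{thm:learn-lb}}\label{sec:learn}

Here bits must be counted, because with enough bits the players could simply memorize their sample by hashing. We first show that a cheap learner is also accurate on points that neither player holds. We then show that it cannot classify such points in live columns.

Let $M=2^m$ be the least power of two with $M\ge64D/\eps^6$, and let $N=3DM$. Use $D$ blocks and the map $\Psi$. Alice's points are positive examples and Bob's are negative. Write $\pi_\ell$ for the pattern $\pi(\ell,\sigma)$ with all $\sigma_r=1$. By Claim~\ref{cl:sum}, assignments with this pattern give realizable samples of size $N$. Suppose, for a contradiction, that a protocol $\cP$ learns these samples at cost
\begin{equation}\label{eq:T}
T<\frac D{12}\log\frac1{72\eps}.
\end{equation}
We add a third player, Carol, who has a single item $c$.

\paragraph*{Item protocol $\cP'$}
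\begin{description}
\item[Step-1] Alice and Bob run $\cP$, opening items instead of sending examples, and obtain its output $h$. If $\cP$ has not stopped after $T$ steps, they stop and let $h$ be constant. They pad this part to exactly $T$ steps.
\item[Step-2] Each of them sends one bit, saying whether $h$ errs on at most $\eps N$ of that player's examples.
\item[Step-3] For every column $(r,i)$, Carol sends the sign $h(\Psi(r,i,x(c)))$.
\end{description}
Carol can compute $h$ from the transcript and the coins, and she never opens $c$. Let $\tau$ denote the part of the trace produced in Step-1 and Step-2. Call $\tau$ \emph{good} if both bits of Step-2 say yes.

Apply Theorem~\ref{thm:sim} to $\cP'$ to get a rank algorithm $\cA$. Run it on $\pi_\ell$ with $c$ inserted at some position, and let $p_\ell(\tau)$ be the probability of $\tau$. This probability does not depend on the position of $c$. Indeed, any two positions are realized by assignments in $W$ that differ only at $c$, these assignments give the same distribution of $\tau$ in $\cP'$, and $\delta$ is arbitrary. By Remark~\ref{rem:limit},
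\begin{equation}\label{eq:good}
\sum_{\tau\text{ good}}p_\ell(\tau)\ge\frac23\qquad\text{for every }\ell.
\end{equation}
The depths $t_r$ and the set $\Live(\ell,\tau)$ of live columns are determined by $\ell$ and $\tau$.

\begin{cl}\label{cl:live}
For every $\ell$ we have $\displaystyle\sum_{\tau\text{ \rm good}}p_\ell(\tau)\,|\Live(\ell,\tau)|\le4\eps N$.
\end{cl}

\begin{proof}
Fix $\delta>0$ and the corresponding set $W$. We use a double sample, as in~\cite{VC71}. For each of the $N$ items $e$ of Alice and Bob, choose values $x^0(e)<x^1(e)$ in $W$, such that $x^1(e)<x^0(f)$ whenever $e$ precedes $f$ in $\pi_\ell$. Let the bits $U_e$ be independent and uniform, and give $e$ the value $x^{U_e}(e)$. The pattern is always $\pi_\ell$.

The \emph{twin} of $e$ is the example that $e$ would give with the unused value $x^{1-U_e}(e)$. Let $\err$ be the number of errors of $h$ on the players' examples, and let $\err'$ be its number of errors on the twins. We estimate $\E[\err'\cdot\mathbf 1_{\rm good}]$ from both sides.

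\smallskip\noindent\emph{Upper bound.}
Fix the coins. Each symbol sent by $\cP$ is a bit or one of $2N$ possible examples. So, as $U$ varies, $h$ ranges over at most $(2N+3)^T$ functions. For each fixed function, $\err'-\err$ is a sum of $N$ independent symmetric random variables in $[-1,1]$. Hoeffding's inequality and a union bound give
$$\Pr[\err'>\err+\eps N]\le(2N+3)^Te^{-\eps^2N/2}\le\eps.$$
For the last inequality, note that $T\le D/\eps$, $\ln(2N+3)\le3\sqrt N$ and $\sqrt N\ge8D/\eps^3$. Hence $T\ln(2N+3)+\ln(1/\eps)\le4D\sqrt N/\eps\le\eps^2N/2$. In a good run $\err\le2\eps N$, and always $\err'\le N$. Therefore
$$\E[\err'\cdot\mathbf 1_{\rm good}]\le3\eps N+\eps N=4\eps N.$$

\smallskip\noindent\emph{Lower bound.}
Fix $U$ and an item $e$, and give Carol the unused value of $e$. The resulting assignment has values in $W$. Its pattern, which we call $\pi_\ell^e$, is $\pi_\ell$ with $c$ placed directly beside $e$. Carol's sign for the column of $e$ is the value of $h$ on the twin of $e$.

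Let $q_e(\tau)$ be the probability that $\cA$, run on $\pi_\ell^e$, writes $\tau$ and then writes $+1$ for the column of $e$. Define
$$\beta_e(\tau)=\begin{cases}p_\ell(\tau)-q_e(\tau)&\text{if $e$ belongs to Alice,}\\ q_e(\tau)&\text{if $e$ belongs to Bob.}\end{cases}$$
These numbers are nonnegative. By Theorem~\ref{thm:sim}, the probability that the run of $\cP'$ is good and $h$ errs on the twin of $e$ is at least $\sum_{\tau\text{ good}}\beta_e(\tau)-\delta$.

Now suppose that a column is live for $\tau$. Let $a$ be one of Alice's items in this column and let $b$ be Bob's. By Claim~\ref{cl:depth}(ii), no opened item lies between the position of $c$ in $\pi_\ell^a$ and its position in $\pi_\ell^b$. So the two patterns give the same answer for every item of $\tau$. Since $\cA$ opens no item after $\tau$, it follows that $q_a(\tau)=q_b(\tau)$. Hence $\beta_a(\tau)+\beta_b(\tau)=p_\ell(\tau)$. Summing over all items gives, for every $U$,
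$$\E[\err'\cdot\mathbf 1_{\rm good}\mid U]\ge\sum_{\tau\text{ good}}p_\ell(\tau)\,|\Live(\ell,\tau)|-N\delta.$$
Average over $U$, compare with the upper bound, and let $\delta\to0$.
\end{proof}

To finish, choose $\ell$ uniformly and run $\cA$ with $c$ placed above all other items. The answers are then those of $\pi_\ell$, so Claim~\ref{cl:depth}(iii) gives $\E\sum_rt_r\le2T$. By Markov's inequality and~\eqref{eq:good}, with probability at least $1/3$ the run is good and $\sum_rt_r\le6T$.

In that event at least $D/2$ blocks have $t_r\le12T/D$. By~\eqref{eq:T}, $12T/D<\log(1/\eps)\le m$, so each such block has at least $M2^{-12T/D}$ live columns. Claim~\ref{cl:live} now yields
$$\frac13\cdot\frac D2\cdot M2^{-12T/D}\le4\eps N=12\eps DM.$$
Thus $2^{-12T/D}\le72\eps$, which contradicts~\eqref{eq:T}. This proves Theorem~\ref{thm:learn-lb}.

\section{Upper bounds (Theorems~\ref{thm:real}(1) and \ref{thm:csd}, and Corollary~\ref{cor:proper})}

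All our upper bounds come from one protocol.

\begin{theo}\label{thm:ub}
Let $\VC(\cH)\le d$ and $\coVC(\cH)\le k$, where $d\ge1$ and $k\ge2$, and let $0<\eps\le1/2$. There is a deterministic protocol of cost $O(dk\log^3k\cdot\log(1/\eps))$ that does one of the following.
\begin{itemize}
\item[(i)] It finds a non-realizable subsample of $S$.
\item[(ii)] It outputs a set $Z$ of examples that contains all but at most $\eps|S|$ examples of $S$, such that every finite subset of $Z$ is realizable.
\end{itemize}
\end{theo}

\begin{rem}
With $\eps=1/(2n)$, outcome (ii) shows that $S$ is realizable. This proves Theorem~\ref{thm:real}(1). Applying it to halfspaces gives the upper bound in Theorem~\ref{thm:csd}. If $S$ is realizable, outcome (ii) must occur. If $\cH$ is also closed, compactness gives a member of $\cH$ that errs on no example of $Z$. This proves the upper bound in Corollary~\ref{cor:proper}.
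\end{rem}

Let $w$ be a nonnegative weight function on a sample, and let $w(h)$ be the total weight of the examples on which $h$ errs. A \emph{$\gamma$-net} for $w$ is a subsample such that every $h\in\cH$ making no error on it satisfies $w(h)\le\gamma|w|$.

\begin{pro}[\cite{HW87,BEHW89}]\label{pro:net}
If $\VC(\cH)\le d$ and $0<\gamma\le1/2$, then every weight function has a $\gamma$-net of size $O((d/\gamma)\log(1/\gamma))$.
\end{pro}

Reweighting takes about $k\log(1/\eps)$ rounds, and each round needs a hypothesis of weighted error $O(1/k)$. A fresh net in every round would cost more than $dk^2\log(1/\eps)$ in total. However, one round changes only an $O(1/k)$ fraction of the weight, so a much coarser net suffices for the change.

Put $\lambda=\lceil\log k\rceil$. Let $T$ be the least multiple of $2^\lambda$ with $T\ge4k\log(1/\eps)$. Each player keeps weights $w_t$ on that player's own sample, starting from $w_0\equiv1$.

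\paragraph*{Round $t$ of the protocol, for $t=0,\dots,T-1$}
\begin{description}
\item[Step-1] Write $t=t_0+u$, where $2^\lambda$ divides $t_0$ and $0\le u<2^\lambda$. If $u=0$, each player sends a $\frac1{4k}$-net for $w_t$. Otherwise, let $2^j$ be the largest power of two dividing $u$. Each player then sends a $\frac1{2^{j+1}\lambda}$-net for $w_t-w_{t-2^j}$.
\item[Step-2] If the examples sent so far are not realizable, the players stop with outcome (i). Otherwise they choose, by a fixed rule, a hypothesis $h_t\in\cH$ that errs on none of these examples.
\item[Step-3] Each player obtains $w_{t+1}$ by doubling the weights of the examples on which $h_t$ errs.
\end{description}
Marking the ends of the nets with bits changes the cost by only a constant factor. If all $T$ rounds are completed, the output $Z$ is the set of all examples in $\cX\times\{\pm1\}$ on which fewer than $T/k$ of $h_0,\dots,h_{T-1}$ err.

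\begin{cl}\label{cl:weight}
For each player and each round $t$ in which $h_t$ is chosen, $w_t(h_t)\le|w_t|/(2k)$.
\end{cl}

\begin{proof}
We use induction on $t=t_0+u$. Adding the binary digits of $u$ from the highest to the lowest gives times $t_0<t_1<\dots<t_c=t$, with $c\le\lambda$. Here $t_i-t_{i-1}=2^{j_i}$ is the largest power of two dividing $t_i-t_0$. Put $\Delta_i=w_{t_i}-w_{t_{i-1}}$. Then
$$w_t=w_{t_0}+\Delta_1+\dots+\Delta_c,$$
and the player has sent a net for each summand.

By induction, each earlier round $s$ added weight $w_s(h_s)\le|w_t|/(2k)$. Thus $|\Delta_i|\le2^{j_i}|w_t|/(2k)$. Since $h_t$ makes no error on any of the nets,
$$w_t(h_t)\le\frac{|w_{t_0}|}{4k}+\sum_{i=1}^c\frac{|\Delta_i|}{2^{j_i+1}\lambda}\le\frac{|w_t|}{4k}+\frac{c\,|w_t|}{4k\lambda}\le\frac{|w_t|}{2k}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Suppose that all rounds are completed. By Claim~\ref{cl:weight}, the players' final weights sum to at most $|S|(1+\frac1{2k})^T\le|S|\,2^{3T/(4k)}$. An example of $S$ outside $Z$ has weight at least $2^{T/k}$. So there are at most $|S|\,2^{-T/(4k)}\le\eps|S|$ such examples.

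Given at most $k$ examples of $Z$, fewer than $T$ of the hypotheses err on at least one of them. Hence some $h_t$ is correct on all of them. Since $\coVC(\cH)\le k$, every finite subset of $Z$ is realizable.

It remains to bound the cost. Split the rounds into consecutive groups of $2^\lambda$. In each group, the exponent $j\in\{0,\dots,\lambda-1\}$ occurs $2^{\lambda-j-1}$ times. By Proposition~\ref{pro:net}, one group costs
$$O(dk\log k)+\sum_{j=0}^{\lambda-1}2^{\lambda-j-1}\cdot O\bigl(d\,2^{j+1}\lambda\log(2^{j+1}\lambda)\bigr)=O(dk\log^3k).$$
There are $T/2^\lambda=O(\log(1/\eps))$ groups.
\end{proof}

\section{Conclusion and Discussion}

With unit-cost examples, learning halfspaces in dimension $d\ge3$ costs $\Theta(d\log(1/\eps))$, so distributed boosting is optimal up to a constant factor. For realizability, the worst-case cost is the product $dk\log n$ once $n\ge(dk)^2$, up to a factor of $\log^3k$. We do not know how much of this last factor is needed. Our hard instance also needs three dimensions, so it does not remove the lower-order loss in the bound of~\cite{KLMY19} for halfplanes.

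The class in Theorem~\ref{thm:real}(2) is not a class of halfspaces, and we have not determined the cost of convex set disjointness. The bounds in Theorem~\ref{thm:csd} still differ by a factor of about $d$.

\begin{problem}
Does convex set disjointness in $\R^d$ require $\Omega(d^2\log n)$ points to be sent when $n$ is large?
\end{problem}

\appendix

\section{The VC and coVC dimensions of $\cH_{D,K}$}\label{app}

Call the points with first coordinate $r$ \emph{row} $r$, and the points with first two coordinates $(r,j)$ \emph{part} $j$ of that row. A hypothesis is chosen independently on each row.

\paragraph{VC dimension.}
Let $Y$ be a nonempty subset of one row on which all sign patterns occur. The all-positive pattern forces $Y$ to lie in one part $j$. It also forces the vectors $v$ of the points of $Y$ to be distinct, since $(r,j,v,+1)$ and $(r,j,v,-1)$ are never both positive.

Every sign pattern with a positive entry requires $j_r=j$. So halfspaces realize all sign patterns on these vectors, with at most one exception. On a finite set, the sign patterns of halfspaces are closed under negation, so there is no exception. Hence $|Y|\le4$, and summing over the rows gives $\VC(\cH_{D,K})\le4D$.

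\paragraph{coVC dimension.}
If a sample is not realizable, then its restriction to some row $r$ is not realizable. When $j_r=j$, each example in part $j$ prescribes the value of $g_r$ at one point of $\R^3$. If these prescriptions cannot all be met, Kirchberger's theorem gives at most five of them that cannot be met. There are three cases.
\begin{itemize}
\item The row has positive examples in two different parts. Two such examples are already non-realizable.
\item The row has positive examples in exactly one part $j$. The choice $j_r=j$ is correct on the other parts, so the prescriptions of part $j$ cannot be met. At most five of them, together with one positive example, are non-realizable.
\item The row has no positive example. Then the prescriptions of every part cannot be met. At most five examples from each part are together non-realizable.
\end{itemize}
Thus $\coVC(\cH_{D,K})\le\max\{5K,6\}$.

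\end{document}
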